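\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\def\A{{\mathcal A}}
\def\HH{{\mathcal H}}
\def\R{{\mathcal R}}
\def\K{{\bf K}}
\def\C{{\mathbb C}}
\def\f{{\frac{n}{2}}}

\numberwithin{equation}{section}

\title[Conformal anomalies of GJMS-operators]
{On the holographic structure of the conformal anomalies of GJMS-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove the holographic formula for the integrated
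conformal anomalies of the GJMS-operators, for all metrics and in all even
dimensions. It implies an explicit formula for the total $Q$-curvature in
terms of the spectra of these operators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,g)$ be a closed Riemannian manifold of {\em even} dimension $n=2m$.
The GJMS-operators $P_2(g),\dots,P_n(g)$ of \cite{GJMS} are natural
differential operators with leading parts\footnote{Our Laplacian is
non-positive.} $\Delta,\dots,\Delta^m$ which obey
$$
e^{(\f+N)\varphi} \circ P_{2N}(e^{2\varphi}g) = P_{2N}(g) \circ
e^{(\f-N)\varphi}, \quad \varphi \in C^\infty(M).
$$
They are formally self-adjoint \cite{GZ}. Let $c(P_{2N})$ be the constant
term in the expansion of
$$
\Tr \exp \left(-t(-1)^N P_{2N}\right), \quad t \to 0.
$$
Equivalently, $c(P_{2N})$ is the value at $0$ of the spectral zeta function
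plus the dimension of the kernel. This number depends only on the conformal
class of $g$. It is the {\em conformal index} of Branson and {\O}rsted
\cite{BO}, known in physics as the integrated conformal anomaly.

For surfaces, $c(P_2) = \chi(M)/6$. In dimension four, it is known
\cite{BO2}, \cite{B96} that
\begin{equation}\label{four}
\begin{split}
(4\pi)^2 c(P_2) & = \int_M \left( \frac{|W|^2}{180} - \frac{Q_4}{90}
\right) vol(g), \\
(4\pi)^2 c(P_4) & = \int_M \left( \frac{|W|^2}{180} + \frac{7Q_4}{45}
\right) vol(g).
\end{split}
\end{equation}
Here $W$ is the Weyl tensor, and $Q_n$ is Branson's critical $Q$-curvature
\cite{B95}, normalized to be $(n-1)!$ on the unit sphere.

The AdS/CFT-correspondence predicts that the indices of {\em all}
GJMS-operators are given by the heat coefficients of {\em one} Laplacian in
dimension $n+1$. The aim of this paper is to prove that prediction.

Its statement has two ingredients. The first is a Poincar\'e-Einstein metric
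\begin{equation}\label{PE}
g_+ = r^{-2}(dr^2 + g_r)
\end{equation}
on $(0,r_0) \times M$. This means that $g_r$ is smooth and even in $r$, that
$g_0=g$, and that
\begin{equation}\label{einstein}
\Ric(g_+) + n g_+ = O(r^{n-2}), \qquad \scal(g_+) + n(n+1) = O(r^{n+2}).
\end{equation}
Such metrics exist \cite{FG}; by the contracted Bianchi identity, the second
condition is equivalent to the trace condition imposed there. We fix one of
them and write
$$
v(r) = vol(g_r)/vol(g) = 1 + v_2 r^2 + v_4 r^4 + \cdots.
$$

The second ingredient is the local expansion
$$
(4\pi t)^{-\frac{n+1}{2}} \sum_{j \ge 0} b_j t^j
$$
of the heat kernel of $-\Delta_{g_+} - n^2/4$ on the diagonal. The functions
$b_j$ are smooth up to $r=0$. We define
\begin{equation}\label{B}
B_j = \mbox{coefficient of $r^n$ in } \int_M b_j(r,\cdot) \, v(r) \, vol(g).
\end{equation}
Thus $B_j$ is the coefficient of $\log (1/\varepsilon)$ in the divergent
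integral of $b_j \, vol(g_+)$ over $r > \varepsilon$. We assemble these
numbers into the even polynomial
\begin{equation}\label{A}
\A(z) = -(4\pi)^{-\frac{n+1}{2}} \sum_{j=0}^{m}
\Gamma\left(j-\frac{n+1}{2}\right) B_j \, z^{n-2j}.
\end{equation}

\begin{thm}\label{main} On any closed Riemannian manifold of even dimension
$n$,
\begin{equation}\label{holo}
c(P_{2N}) = \A(N), \quad N = 1,\dots,\f.
\end{equation}
Moreover,
\begin{equation}\label{vanish}
B_j = 0 \quad \mbox{for all $j > \f$}.
\end{equation}
\end{thm}

We describe the origin of \eqref{holo} and what was known about it. The
study of double-trace deformations \cite{GM}, \cite{GK} led to the {\em
holographic formula} \cite{DD}. It equates the determinant of the scattering
operator of $g_+$ with the quotient of the values of
$\det(-\Delta_{g_+}-n^2/4+z^2)$ at $-z$ and at $z$. Since the scattering
operator reduces to $P_{2N}$ at $z=N$, a formal comparison of logarithmic
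divergences suggests \eqref{holo}; see \cite{D} and the survey \cite{CG}.

For round spheres, the prediction was worked out by D\'iaz \cite{D} and
confirmed by Dowker \cite{Dow}. Ricci-flat boundaries were considered by
Mansfield and Nolland \cite{MN}. Bugini and D\'iaz \cite{BD} evaluated the
prediction for $n=4$ and $n=6$ and checked it by means of the factorization
of $P_{2N}$ for Einstein metrics. Their calculation uses a truncation of the
heat expansion which they call WKB-exactness. Eq.~\eqref{vanish} establishes
this truncation for the numbers $B_j$ in general. For {\em odd} $n$, where
there is no anomaly, the formula for determinants is a theorem of Guillarmou
\cite{Gu}. To our knowledge, neither \eqref{holo} nor \eqref{vanish} has
been proved before in general even dimensions. We deal with the integrated
anomalies only, and make no claim about the determinants themselves.

As an illustration, let $n=4$. Then $b_0=1$, $b_1=2/3$ and $b_2 =
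r^4|W|^2/180$ modulo $O(r^6)$, and $16 \int v_4 = \int Q_4$. Hence
$$
(4\pi)^2 \A(z) = \left( \frac{z^4}{60} - \frac{z^2}{36} \right) \int_M Q_4
\, vol(g) + \frac{1}{180} \int_M |W|^2 vol(g).
$$
For $z=1$ and $z=2$ we recover \eqref{four}.

The leading coefficient of $\A$ is a multiple of the integral of $v_n$. This
yields a spectral formula for the total $Q$-curvature, which no longer
refers to $g_+$.

\begin{thm}\label{Q-spec} On any closed Riemannian manifold of dimension
$n=2m$,
\begin{equation}\label{Q-sum}
\int_M Q_n \, vol(g) = \frac{3 (m\!-\!1)!}{m} (4\pi)^m \sum_{N=1}^m
(-1)^{m-N} N^2 \binom{n}{m\!-\!N} c(P_{2N}).
\end{equation}
In particular, the spectra of $P_2,\dots,P_n$ determine the total
$Q$-curvature.
\end{thm}

In dimensions $4$, $6$ and $8$, formula \eqref{Q-sum} reads
\begin{align*}
\textstyle\int Q_4 & = 6 (4\pi)^2 \big( c(P_4) - c(P_2) \big), \\
\textstyle\int Q_6 & = 6 (4\pi)^3 \big( 3c(P_6) - 8c(P_4) + 5c(P_2) \big), \\
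\textstyle\int Q_8 & = 36 (4\pi)^4 \big( 2c(P_8) - 9c(P_6) + 14c(P_4) -
7c(P_2) \big).
\end{align*}

Our strategy comes from Juhl's proof of the recursive formula for
$Q$-curvatures \cite{J}. Juhl forms a polynomial in the spectral parameter
from the formal eigenfunctions of $\Delta_{g_+}$. Its values at special
points are given by GJMS-operators, its leading coefficient is given by the
volume of $g_+$, and interpolation links the two. We carry this out for
conformal indices. Since an index depends non-linearly on the operator, we
first differentiate along a deformation of $\Delta_{g_+}$. The main new step
shows that, to the relevant order, the deformation is a gauge transformation
which is {\em polynomial} in the spectral parameter. The Wodzicki residue of
its boundary value then computes the variations of both sides of
\eqref{holo}.

In Section \ref{poly}, we construct this gauge transformation and determine
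the variation of the indices. In Section \ref{heat}, we do the same for the
numbers $B_j$ and prove Theorem \ref{main}. Section \ref{sum} contains the
proof of Theorem \ref{Q-spec}.

\section{The polynomials $\Pi(\zeta)$}\label{poly}

In this section, we place the GJMS-operators in a larger class of operators
and show that the variations of their indices are polynomials in $N^2$.

Let $\theta = r \partial_r$ and $w = \sqrt{v}$. As in \cite{J2} and
\cite{FG2}, we conjugate the Laplacian by $w$. From $\Delta_{g_+} = r^n
v^{-1} \theta \, r^{-n} v \, \theta + r^2 \Delta_{g_r}$ we get
\begin{equation}\label{L}
r^{-\f} w \left(-\Delta_{g_+} - \frac{n^2}{4}\right) r^{\f} w^{-1} =
-\theta^2 + V(r),
\end{equation}
where
\begin{equation}\label{V}
V(r) = -r^2 \, w \Delta_{g_r} w^{-1} + \frac{\theta^2 w - n \theta w}{w}.
\end{equation}

More generally, let $V(r)$ be any smooth family of formally self-adjoint
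differential operators of order $\le 2$ on $(M,g)$. We call it {\em
admissible} if its Taylor series has the form
$$
r^2 V_1 + r^4 V_2 + \cdots
$$
and $D = V_1$ has principal symbol $|\xi|_g^2$. The family \eqref{V} is
admissible.

For admissible $V$, set $L = -\theta^2+V$. The equation $(L+z^2)\phi=0$ has
the operator-valued formal solution $\phi = r^{-z} \sum_{j \ge 0} r^{2j}
\phi_j(z)$, where
\begin{equation}\label{rec}
\phi_0 = 1, \qquad 4j(j-z) \phi_j(z) = \sum_{k=1}^j V_k \, \phi_{j-k}(z).
\end{equation}
The operator $\phi_j(z)$ has order $\le 2j$. It is rational in $z$, with at
most simple poles at $1,\dots,j$. For all $N \ge 1$, we define
\begin{equation}\label{P}
P_{2N} = 2^{2N} N! (N\!-\!1)! \operatorname{Res}_{z=N} \phi_N(z) = (-D)^N +
\mbox{lower order terms}.
\end{equation}
For the family \eqref{V} and $N \le m$, these are the GJMS-operators. This
is the characterization of Graham and Zworski \cite{GZ}; the factor $w$ does
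not affect the residue, because $\phi_0,\dots,\phi_{N-1}$ are regular at
$z=N$.

Next, let $\Psi$ be the algebra of classical pseudodifferential operators of
integer order on $M$ modulo smoothing operators. Elliptic operators are
invertible in $\Psi$. The Wodzicki residue $\res: \Psi \to \C$ is a trace.
It vanishes on differential operators and on operators of order $<-n$. If
$a$ and $P$ are differential operators, and $P$ has positive order and
positive principal symbol, then, for $k \ge 1$,
\begin{equation}\label{wod}
\mbox{coefficient of $u^{-k}$ in } \Tr(a e^{-uP}) \; = \;
\frac{(k\!-\!1)!}{\ord P} \res(a P^{-k}).
\end{equation}
For these facts see \cite{W} and \cite{S}.

For the rest of the section, we assume that $V$ is a polynomial in $r^2$. We
fix a second polynomial $\dot V = \sum_{k \ge 2} r^{2k} \dot V_k$ whose
coefficients are formally self-adjoint differential operators of order $\le
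2$. A dot will denote the derivative along $V + \varepsilon \dot V$ at
$\varepsilon=0$. Note that $D$ does not vary. Differentiating the heat trace
and applying \eqref{wod} with $k=1$ gives
\begin{equation}\label{c-dot}
\dot c(P_{2N}) = -\frac{1}{2N} \res \left(\dot P_{2N} P_{2N}^{-1}\right).
\end{equation}

\begin{ex} Let $V = r^2 D$ and $\dot V = r^4 a$. Then \eqref{rec} yields
$$
\dot P_{2N} = -4 \sum_{j=1}^{N-1} j(N\!-\!j) (-D)^{N-1-j} a (-D)^{j-1},
$$
so that $\dot c(P_{2N}) = \frac{1}{3}(N^2-1) \res(aD^{-2})$.
\end{ex}

The dependence on $N$ is always of this kind.

\begin{thm}\label{interpol} There is a polynomial $\Pi(\zeta)$, depending on
$V$ and $\dot V$, such that
$$
\dot c(P_{2N}) = \Pi(N^2) \quad \mbox{for all $N \ge 1$}.
$$
\end{thm}

For the proof, we write $(L+z^2)\phi=0$ as a first order system for the
column $\Phi = (\phi,\theta\phi)$. With $\zeta = z^2$, it reads
$$
\theta \Phi = \Omega \Phi, \qquad \Omega = \begin{pmatrix} 0 & 1 \\ \zeta+V
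& 0 \end{pmatrix}.
$$
Let $\Omega_0$ be the value of $\Omega$ at $r=0$. For $d \ge 0$, let $\R_d$
be the space of polynomials
$$
\sum_{k \ge 0} r^{2k} a_k \quad \mbox{with} \quad a_k \in \Psi, \; \ord a_k
\le 2k-d.
$$
Then $\R = \R_0$ is an algebra, $\theta$ preserves each $\R_d$, and
\begin{equation}\label{filt}
\R_d \R_{d'} \subset \R_{d+d'}, \qquad [\R_d,\R_{d'}] \subset \R_{d+d'+1},
\qquad V - r^2 D \in \R_2.
\end{equation}

\begin{lemm}\label{gauge} There are $2 \times 2$-matrices $T$ over
$\R[\zeta]$ and $Z$ over $\R_{n+1}[\zeta]$ such that
\begin{equation}\label{T}
\theta T - [\Omega,T] = \dot \Omega + Z \quad \mbox{and} \quad Z|_{r=0} = 0.
\end{equation}
\end{lemm}

\begin{proof} We first solve a commutative model problem. Let $x$ be an
indeterminate, let $\theta = 2x\partial_x$, and let $\Omega'$ be the matrix
$\Omega$ with $x$ in place of $V$. We claim that, for any matrix $F$ over
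$x\C[x,\zeta]$, the equation
\begin{equation}\label{model}
\theta S - [\Omega',S] = F
\end{equation}
has a solution over $\C[x,\zeta]$. For multiples of the identity, this
follows from $\theta x^k = 2k x^k$. For
$$
F = \begin{pmatrix} f_1 & f_2 \\ f_3 & -f_1 \end{pmatrix}, \qquad S =
\begin{pmatrix} s_1 & s_2 \\ s_3 & -s_1 \end{pmatrix},
$$
the equations are
$$
\theta s_1 + (\zeta\!+\!x) s_2 - s_3 = f_1, \quad \theta s_2 + 2 s_1 = f_2,
\quad \theta s_3 - 2(\zeta\!+\!x) s_1 = f_3.
$$
The first two express $s_1$ and $s_3$ in terms of $s_2$. The third becomes
$$
\left(-\tfrac{1}{2} \theta^3 + 2(\zeta\!+\!x) \theta + 2x\right) s_2 = f_3 +
\theta f_1 - \tfrac{1}{2} \theta^2 f_2 + (\zeta\!+\!x) f_2.
$$
Its right-hand side is divisible by $x$. The operator on the left acts by
$$
x^k \mapsto (4k+2) x^{k+1} + 4k(\zeta-k^2) x^k.
$$
By induction on the degree, it maps $\C[x,\zeta]$ onto $x\C[x,\zeta]$. This
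proves the claim.

Now let $F$ be a matrix over $\R_d[\zeta]$ which vanishes at $r=0$. Set
$x=r^2D$. Since $r^{2k}a = (aD^{-k}) x^k$, we can write $F$ as a finite sum
$\sum_\nu e_\nu F_\nu$, with $e_\nu \in \Psi$ of order $\le -d$ and matrices
$F_\nu$ over $x\C[x,\zeta]$. Let $S_\nu$ solve \eqref{model} for $F_\nu$,
and put $S = \sum_\nu e_\nu S_\nu$. By \eqref{filt}, the matrix
$$
\theta S - [\Omega,S] - F
$$
has entries in $\R_{d+1}[\zeta]$. It vanishes at $r=0$, since $e_\nu$
commutes with $\Omega_0$. Starting with $F = \dot \Omega$ and repeating this
step finitely often, we obtain \eqref{T}.
\end{proof}

At $r=0$, eq.~\eqref{T} says that $T$ commutes with $\Omega_0$. Therefore,
\begin{equation}\label{T0}
T|_{r=0} = p(\zeta) + q(\zeta) \Omega_0 \quad \mbox{with} \quad p,q \in
\Psi[\zeta].
\end{equation}

\begin{proof}[Proof of Theorem \ref{interpol}] We show that the polynomial
\begin{equation}\label{Pi}
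\Pi(\zeta) = -\res q(\zeta)
\end{equation}
has the required property. For series $r^{-z}\sum_k r^{2k} X_k$ whose
coefficients have entries in $\Psi \otimes \C(z)$, we write $\equiv$ for
equality of all coefficients $X_k$ modulo operators of order $<2k-n$.

Differentiating $\theta\Phi = \Omega\Phi$ gives $\theta \dot\Phi = \Omega
\dot\Phi + \dot\Omega \Phi$. Since $Z\Phi \equiv 0$, eq.~\eqref{T} shows
that $X = T\Phi - \dot\Phi$ satisfies $\theta X \equiv \Omega X$. The
leading coefficient of $\Phi$ is the column $(1,-z)$, which is an
eigenvector of $\Omega_0$ with eigenvalue $-z$. Hence $X$ and $\Phi \,
(p-zq)$ have the same leading coefficient. For $k \ge 1$, the matrix
$2k-z-\Omega_0$ is invertible over $\C(z)$. By induction on $k$, it follows
that
\begin{equation}\label{Phi}
T \Phi - \dot\Phi \equiv \Phi \, (p-zq).
\end{equation}

In \eqref{Phi}, we take the coefficient of $r^{2N-z}$ and then its residue
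at $z=N$. The coefficients $\Phi_k$ with $k<N$ are regular there. By
\eqref{P}, the residue of $\Phi_N$ is a non-zero constant times $(1,N)
P_{2N}$. As $(1,N)$ is an eigenvector of $\Omega_0$ with eigenvalue $N$, we
find
\begin{equation}\label{P-dot}
\dot P_{2N} = (p+Nq) P_{2N} - P_{2N} (p-Nq)
\end{equation}
modulo operators of order $<2N-n$. Here $p$ and $q$ are evaluated at $N^2$.
We multiply by $P_{2N}^{-1}$ and apply the trace $\res$. The error has order
$<-n$ and drops out. Thus
$$
\res \left(\dot P_{2N} P_{2N}^{-1}\right) = 2N \res q(N^2),
$$
and \eqref{c-dot} finishes the proof.
\end{proof}

\section{The holographic structure of conformal indices}\label{heat}

In this section, we prove Theorem \ref{main} for all admissible families. To
this end, we show that $\Pi$ also governs the variation of the numbers
$B_j$.

We use the following form of the symbolic construction of the heat
parametrix \cite{Gr}, \cite[Chapter 1]{Gi}. Let $L$ be a second-order
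operator on an open subset of ${\mathbb R}^d$ whose principal symbol is a
metric $|\xi|^2$, and let $Y$ be a differential operator. Let $\sigma$
denote the full symbol. Then, as formal power series in $t$,
\begin{equation}\label{symbol}
\sum_{j \ge 0} \frac{(-t)^j}{j!} \sigma(YL^j) = e^{-t|\xi|^2}
\sum_{j,\alpha} f_{j\alpha} \, t^j \xi^\alpha,
\end{equation}
where $2j-|\alpha| \ge -\ord Y$ and each value of $2j-|\alpha|$ occurs
finitely often. The small time expansion of the kernel of $Ye^{-tL}$ on the
diagonal is obtained by integrating the right-hand side term by term against
$(2\pi)^{-d}d\xi$.

We apply this to $L=-\theta^2+V$ for small $r$, and to an element $Y \in \R$
whose coefficients are differential operators. We use coordinates $(\log
r,y)$ with covariables $(\kappa,\xi)$. Both $L$ and $Y$ are polynomials in
$\theta$ and $r\partial_y$ whose coefficients are smooth up to $r=0$. Hence
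\eqref{symbol} is a series in $t$, $\kappa$ and $\eta=r\xi$ with such
coefficients. The principal symbol of $L$ has the form
$\kappa^2+|\eta|_r^2$, where $|\eta|_r^2 = |\eta|_g^2 + O(r^2)$. After
integration over $M$, the expansion of the diagonal density of $Ye^{-tL}$
therefore takes the form
$$
\sum_{j \in \frac{1}{2} + {\mathbb Z}} t^j \beta_j(Y;r) \frac{dr}{r},
$$
where $r^n \beta_j(Y;r)$ is smooth up to $r=0$. We set
$$
\Lambda(Y) = \sum_j t^j \cdot \big(\mbox{coefficient of $r^0$ in }
\beta_j(Y;r)\big).
$$
For any admissible family, we define $B_j$ by
\begin{equation}\label{B-gen}
\Lambda(1) = (4\pi t)^{-\frac{n+1}{2}} \sum_{j \ge 0} B_j t^j,
\end{equation}
and $\A$ by \eqref{A}. The conjugation in \eqref{L} does not change the
diagonal density. So for the family \eqref{V}, this definition agrees with
\eqref{B}, and Theorem \ref{main} is a special case of the next result.

\begin{thm}\label{general} For any admissible family $V$, we have $c(P_{2N})
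= \A(N)$ for all $N \ge 1$, and $B_j=0$ for all $j>m$.
\end{thm}

The operator $P_{2N}$ depends only on $V_1,\dots,V_N$. A change of $V$ by
$O(r^{2k})$ changes the coefficients of $L$, as a polynomial in $\theta$ and
$r\partial_y$, by $O(r^{2k-2})$. Hence the numbers $B_j$ depend only on
$V_1,\dots,V_{m+1}$. We may thus assume again that $V$ is a polynomial, and
we keep the notation of Section \ref{poly}.

The proof requires four lemmas.

\begin{lemm}\label{duhamel} $\dot\Lambda(1) = -t \, \Lambda(\dot V)$.
\end{lemm}

\begin{proof} Let $\chi(r)$ be a test function supported at small positive
$r$. By the description above, the variation of $\beta_j(1;r)$ in the
direction $\chi \dot V$ is a finite sum $\sum_l f_{jl}(r) \theta^l \chi$.
Here the functions $r^n f_{jl}$ are independent of $\chi$ and smooth up to
$r=0$, and $f_{j0} = \dot\beta_j(1;r)$.

We extend $L$ from a neighbourhood of the support of $\chi$ to an operator
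of Laplace type on $S^1 \times M$. The variation of its heat trace is $-t
\Tr(\chi \dot V e^{-tL})$. Comparing expansions and integrating by parts, we
obtain
$$
\sum_l (-\theta)^l f_{jl} = -\beta_{j-1}(\dot V;r),
$$
since $\chi$ is arbitrary. The terms with $l \ge 1$ do not contribute to the
coefficient of $r^0$.
\end{proof}

In order to combine heat kernels with the pseudodifferential matrix $T$, we
pass to an algebraic model of $\Lambda$. It relies on commutator expansions
of the type used in \cite{CM}. We give $t$ and $r^2$ the {\em weight} $1$,
the covariable $\kappa$ the weight $-\frac{1}{2}$, and $a \in \Psi$ the
weight $-\ord a$. Then $tr^2D$ has weight $0$. A formal series is called
{\em summable} if, below any given bound, it has only finitely many terms of
that weight. Let $\HH$ be the space of all series
\begin{equation}\label{H}
F = \Big( \sum_{j,k} t^j r^{2k} a_{jk} \Big) e^{-tr^2D}, \qquad a_{jk} \in
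\Psi, \; \ord a_{jk} \le 2k,
\end{equation}
where $k \ge 0$, the exponents $j \in \frac{1}{2}+{\mathbb Z}$ are bounded
below, and the sum is summable. By expanding the exponential, we regard $F$
as a formal series in $t$ and $r$. It determines the coefficients $a_{jk}$.

The space $\HH$ is preserved by $\theta$, by $\partial_t$, and by left
multiplication with $\R$. It is also preserved by right multiplication with
$\R$, because
\begin{equation}\label{comm}
e^{-tr^2D} \, b = \sum_{l \ge 0} \frac{(-tr^2)^l}{l!} \ad_D^l(b) \,
e^{-tr^2D}
\end{equation}
and $\ad_D = [D,\cdot]$ raises orders by at most one. We let $\zeta$ act on
both sides as $\partial_t$. This makes $\HH$ a bimodule over $\R[\zeta]$.

For $F$ as in \eqref{H}, we define
\begin{equation}\label{ell}
\ell(F) = \frac{1}{2} \sum_{j} \sum_{k \ge 1} (k\!-\!1)! \res(a_{jk} D^{-k})
\, t^{j-k}.
\end{equation}
A term contributes only if $\ord a_{jk} \ge 2k-n$, and then its weight is at
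most $j-k+n$. So each power of $t$ receives finitely many contributions.

\begin{lemm}\label{stokes} Let $F \in \HH$. Then
\begin{itemize}
\item[(a)] $\ell(\theta F) = -\res (F|_{r=0})$,
\item[(b)] $\ell(YF) = \ell(FY)$ if $Y \in \R$ vanishes at $r=0$,
\item[(c)] $\ell(YF) = 0$ if $Y \in \R_{n+1}$.
\end{itemize}
\end{lemm}

\begin{proof} By summability, it suffices to consider $F = t^j r^{2k} a \,
e^{-tr^2D}$. Then
$$
\theta F = \left( 2k \, t^j r^{2k} a - 2 t^{j+1} r^{2k+2} aD \right)
e^{-tr^2D}.
$$
For $k \ge 1$, the contributions of the two terms to \eqref{ell} cancel. For
$k=0$, we get $-t^j \res a$. This proves (a).

For (b), let $Y = r^{2\mu} b$ with $\mu \ge 1$, and set $\nu=k+\mu$. By
\eqref{comm},
$$
\ell(FY) = \frac{(\nu\!-\!1)!}{2} \, t^{j-\nu} \sum_{l \ge 0}
\binom{-\nu}{l} \res \left( a \ad_D^l(b) D^{-\nu-l} \right).
$$
Iteration of $D^{-1}b = bD^{-1} - D^{-1} [D,b] D^{-1}$ gives the asymptotic
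expansion
$$
D^{-\nu} b \sim \sum_{l \ge 0} \binom{-\nu}{l} \ad_D^l(b) D^{-\nu-l}.
$$
Hence the sum over $l$ equals $\res(aD^{-\nu}b) = \res(baD^{-\nu})$, which
proves (b).

In case (c), all operators to which \eqref{ell} applies $\res$ have order
$<-n$.
\end{proof}

Next, we restrict the heat kernel to the diagonal in the variable $r$ only.
Let
$$
h(\kappa) = r^{-i\kappa} \, e^{-tL} \, r^{i\kappa},
$$
acting on functions on $M$. This is a formal power series in $t$. Its
coefficients are polynomials in $\kappa$ and $r^2$ with values in
differential operators on $M$. We write
\begin{equation}\label{E}
h = E \, e^{-t\kappa^2} e^{-tr^2D}
\end{equation}
and define, for integers $\mu,\nu \ge 0$,
\begin{equation}\label{K}
K_{\mu\nu} = \frac{1}{2\pi} \int_{\mathbb R} (-i\kappa)^\nu (\theta +
i\kappa)^\mu h(\kappa) \, d\kappa.
\end{equation}
The integral is taken term by term against the Gaussian $e^{-t\kappa^2}$.
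The following lemma is an operator-valued version of the equation of Gelfand
and Dikii \cite{GD} for the diagonal of a resolvent.

\begin{lemm}\label{lax} The series $K_{\mu\nu}$ are well-defined and belong
to $\HH$. The matrix
$$
\K = \begin{pmatrix} -K_{01} & K_{00} \\ -K_{11} & K_{10} \end{pmatrix}
$$
satisfies $\theta \K = [\Omega,\K]$ and $\K|_{r=0} = \Omega_0 \, (4\pi
t)^{-1/2}$.
\end{lemm}

\begin{proof} The identity $\partial_t e^{-tL} = -L e^{-tL}$ means that
\begin{equation}\label{left}
\partial_t h = \left( (\theta+i\kappa)^2 - V \right) h.
\end{equation}
With $\nabla E = \theta E - 2tr^2 E D$, this becomes
\begin{equation}\label{E-eq}
\partial_t E = (\nabla^2 + 2i\kappa \nabla) E - r^2 [D,E] - (V-r^2D)E,
\qquad E|_{t=0}=1.
\end{equation}
We solve \eqref{E-eq} by iterated integration in $t$. Each step produces
finitely many terms and raises the weight by at least $\frac{1}{2}$. It
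raises the degree in $t$ by at least one and the degree in $\kappa$ by at
most one. It also preserves the condition that the coefficient of $r^{2k}$
has order $\le 2k$. The Gaussian integral turns $t^j \kappa^l$ into a
multiple of $t^{j-(l+1)/2}$ for even $l$, and into $0$ for odd $l$.
Therefore $K_{\mu\nu} \in \HH$. At $r=0$ we have $E=1$, which gives the
stated value of $\K$.

The identity $\partial_t e^{-tL} = -e^{-tL} L$ means that
\begin{equation}\label{right}
\partial_t h(\kappa) = -\kappa^2 h(\kappa) - \sum_k r^{2k} h(\kappa-2ik)
V_k.
\end{equation}
The termwise integral is defined for all series $e^{-t\kappa^2} \sum_j t^j
f_j(\kappa)$ with polynomials $f_j$ of degree $\le j + \mbox{const}$. On
this class, it commutes with $\partial_t$ and is invariant under complex
translations of $\kappa$, since both facts hold for each term. Moreover,
$$
(\theta+i\kappa) \circ r^{2k} = r^{2k} \circ (\theta + i(\kappa-2ik)).
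$$
Thus \eqref{K}, \eqref{left} and \eqref{right} imply, respectively,
\begin{align*}
\theta K_{\mu\nu} & = K_{\mu+1,\nu} + K_{\mu,\nu+1}, \\
K_{2\nu} & = (\zeta+V) K_{0\nu}, \\
K_{\mu 2} & = K_{\mu 0} (\zeta+V).
\end{align*}
For $\mu,\nu \in \{0,1\}$, these relations give the four entries of
$\theta\K = [\Omega,\K]$.
\end{proof}

The last lemma relates the algebraic model to the heat coefficients.

\begin{lemm}\label{compare} We have
$$
\Lambda(\dot V) = \ell(\dot V K_{00}) \quad \mbox{and} \quad \Lambda(1) =
\ell(K_{00}) + (4\pi t)^{-1/2} c(D),
$$
where $c(D)$ is the constant term in the expansion of $\Tr e^{-uD}$.
\end{lemm}

\begin{proof} Let $Y=1$ or $Y=\dot V$. In a chart of $M$, the left-hand side
of \eqref{symbol} is the full symbol $\sigma(Yh)$ of $Yh$ as an operator on
$M$. We give $\xi$ the weight $-1$, so that $\eta = r\xi$ has weight
$-\frac{1}{2}$. Consider the formal series $\Sigma$ in $t,r,\kappa,\xi$
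defined by
\begin{equation}\label{Sigma}
\sigma(Yh) = e^{-t(\kappa^2 + r^2|\xi|_g^2)} \, \Sigma.
\end{equation}
Integration over $(\kappa,\xi)$ against the Gaussian in \eqref{Sigma} sends
a monomial of weight $\omega$ to a monomial in $t$ and $r$ of weight
$\omega-n-\frac{1}{2}$. So summable series can be integrated term by term,
in any grouping. We use two groupings.

First, we apply \eqref{symbol} to $L$, write
$$
e^{-t|\eta|_r^2} = e^{-t|\eta|_g^2} \exp \left(-t(|\eta|_r^2 -
|\eta|_g^2)\right),
$$
and expand the last factor and all coefficients in powers of $r$. This
presents $\Sigma$ as a summable series. For fixed $\eta$, Taylor expansion
in $r$ commutes with the Gaussian integrals. Hence integration over
$(\kappa,\xi)$ and over $M$ gives the expansion of $\sum_j t^j \beta_j(Y;r)$
at $r=0$.

Second, we use \eqref{E}. To each term $t^j \kappa^l r^{2k} a$ of $YE$, we
apply \eqref{symbol} for the operator $a e^{-uD}$ on $M$, with $u=tr^2$. The
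monomial $u^\nu \xi^\alpha$ has weight $2\nu-|\alpha| \ge -\ord a$. So this
is again a summable presentation of $\Sigma$. If $YK_{00}$ is written in the
form \eqref{H}, the same integration now gives
\begin{equation}\label{traces}
\sum_{j,k} t^j r^{2k} \Tr \left(a_{jk} e^{-uD}\right) \big|_{u=tr^2},
\end{equation}
where each trace stands for its expansion at $u=0$.

It follows that $\Lambda(Y)$ is the coefficient of $r^0$ in \eqref{traces}.
By \eqref{wod}, the terms with $k \ge 1$ contribute $\ell(YK_{00})$. For
$Y=\dot V$, there are no terms with $k=0$. For $Y=1$, the only such term is
$(4\pi t)^{-1/2} \Tr e^{-uD}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}] Let $T$ and $Z$ be as in Lemma
\ref{gauge}, and let $\tr$ denote the sum of the diagonal entries of a $2
\times 2$-matrix. By \eqref{T} and Lemma \ref{lax},
\begin{equation}\label{key}
\theta \tr(T\K) = \dot V K_{00} + \tr [\Omega,T\K] + \tr(Z\K).
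\end{equation}
We apply $\ell$ and use Lemma \ref{stokes}. The second term on the right is
the commutator of $V$ with the upper right entry of $T\K$, and is
annihilated by (b). The third is annihilated by (c). By \eqref{T0} and
$\Omega_0^2=\zeta$, the value of $\tr(T\K)$ at $r=0$ is $2 q(\partial_t)
\partial_t (4\pi t)^{-1/2}$. Thus (a) and \eqref{Pi} give
$$
\ell(\dot V K_{00}) = 2 \, \Pi(\partial_t) \, \partial_t (4\pi t)^{-1/2}.
$$
Write $\Pi(\zeta) = \sum_{\nu \ge 0} \Pi_\nu \zeta^\nu$. Lemmas
\ref{duhamel} and \ref{compare} now imply
$$
\dot\Lambda(1) = -2t \, \Pi(\partial_t) \, \partial_t (4\pi t)^{-1/2} =
-\sum_{\nu \ge 0} \frac{\Pi_\nu}{\Gamma(-\nu-\frac{1}{2})} \,
t^{-\nu-\frac{1}{2}}.
$$
We compare this with \eqref{B-gen}. It follows that $\dot B_j=0$ for $j>m$,
that $\Pi_\nu=0$ for $\nu>m$, and that
$$
\Pi_{m-j} = -(4\pi)^{-\frac{n+1}{2}} \Gamma\left(j-\frac{n+1}{2}\right) \dot
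B_j, \quad 0 \le j \le m.
$$
In other words, $\dot\A(z) = \Pi(z^2)$. By Theorem \ref{interpol}, the
quantities
\begin{equation}\label{const}
c(P_{2N}) - \A(N) \quad \mbox{and} \quad B_j, \; j>m,
\end{equation}
have vanishing variation at every polynomial admissible family. So they are
constant along the path
$$
r^2 D + \varepsilon (V - r^2 D), \quad 0 \le \varepsilon \le 1.
$$

It remains to evaluate them for $V = r^2D$. In this case $P_{2N} = (-D)^N$.
The zeta function of $D^N$ is that of $D$ with rescaled argument, and hence
$c(P_{2N}) = c(D)$. On the other hand, \eqref{E-eq} shows that $E$ is a
series in $t$, $\kappa$ and $r^2D$ with scalar coefficients. Since
$\res(1)=0$, we get $\ell(K_{00})=0$. By Lemma \ref{compare}, $B_m =
(4\pi)^m c(D)$ and all other $B_j$ vanish. As $\Gamma(-\frac{1}{2}) =
-\sqrt{4\pi}$, the polynomial $\A$ is the constant $c(D)$. Thus all
quantities \eqref{const} are zero.
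\end{proof}

\begin{rem} The Einstein condition entered only through the identification
of \eqref{P} with the GJMS-operators. Theorem \ref{general} applies to every
metric \eqref{PE} for which $g_r$ is even in $r$.
\end{rem}

\section{A summation formula for the total $Q$-curvature}\label{sum}

We return to Poincar\'e-Einstein metrics. Graham and Zworski \cite{GZ}
proved that
\begin{equation}\label{vQ}
B_0 = \int_M v_n \, vol(g) = \frac{2 (-1)^m}{2^{n} m! (m\!-\!1)!} \int_M Q_n
\, vol(g).
\end{equation}
The polynomial $\A$ has $m+1$ coefficients, whereas there are only $m$
GJMS-operators. The Einstein condition supplies the missing relation. As in
\cite{J}, the argument consists in evaluating a leading coefficient in two
ways.

\begin{proof}[Proof of Theorem \ref{Q-spec}] Let $C$ be the coefficient of
$z^n$ in $\A$. By \eqref{vQ} and
$$
\Gamma\left(-m-\tfrac{1}{2}\right) = \frac{(-4)^{m+1} m! \sqrt{\pi}}{2 \,
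(n+1)!},
$$
we have
\begin{equation}\label{C}
C = \frac{2}{(4\pi)^m (m\!-\!1)! \, (n\!+\!1)!} \int_M Q_n \, vol(g).
\end{equation}
The second condition in \eqref{einstein} shows that
$$
b_1 = \frac{\scal(g_+)}{6} + \frac{n^2}{4} = \frac{m(m-1)}{3} + O(r^{n+2}).
$$
Hence $3B_1 = m(m-1)B_0$, and
$$
\A(z) = C \left( z^n - \frac{m(m-1)(n+1)}{6} z^{n-2} \right) + \mbox{terms
of degree $\le n-4$}.
$$
Now consider
$$
\A_0(z) = \A(z) - C \prod_{k=1}^m (z^2-k^2).
$$
This is a polynomial of degree $\le m-1$ in $z^2$. Since $\sum_{k=1}^m k^2 =
m(m+1)(n+1)/6$, its coefficient of $z^{n-2}$ is
\begin{equation}\label{eval-1}
\frac{m(n+1)}{3} \, C.
\end{equation}
By Theorem \ref{main}, we also know that $\A_0(N) = c(P_{2N})$ for
$N=1,\dots,m$. So Lagrange's interpolation formula gives the same
coefficient as
\begin{equation}\label{eval-2}
\sum_{N=1}^m \frac{c(P_{2N})}{\prod_{k \ne N} (N^2-k^2)} = \frac{2}{n!}
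\sum_{N=1}^m (-1)^{m-N} N^2 \binom{n}{m\!-\!N} c(P_{2N}).
\end{equation}
Equating \eqref{eval-1} with \eqref{eval-2} and inserting \eqref{C} proves
\eqref{Q-sum}.
\end{proof}

\begin{rem} The proof expresses both $C$ and $\A_0$ in terms of
$c(P_2),\dots,c(P_n)$. Hence each $B_j$ is a universal linear combination of
these $m$ indices. In particular, it does not depend on the choice of $g_+$,
it is conformally invariant, and it is determined by the spectra of the
GJMS-operators.
\end{rem}

\begin{thebibliography}{GJMS}

\bibitem[B1]{B95} T.~Branson, Sharp inequalities, the functional
determinant, and the complementary series, {\em Trans. Amer. Math. Soc.}
{\bf 347} (1995), 3671--3742.

\bibitem[B2]{B96} T.~Branson, An anomaly associated with $4$-dimensional
quantum gravity, {\em Comm. Math. Phys.} {\bf 178} (1996), 301--309.

\bibitem[B{\O}1]{BO} T.~Branson and B.~{\O}rsted, Conformal indices of
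Riemannian manifolds, {\em Compositio Math.} {\bf 60} (1986), 261--293.

\bibitem[B{\O}2]{BO2} T.~Branson and B.~{\O}rsted, Explicit functional
determinants in four dimensions, {\em Proc. Amer. Math. Soc.} {\bf 113}
(1991), 669--682.

\bibitem[BD]{BD} F.~Bugini and D.~E.~D\'iaz, Holographic Weyl anomaly for
GJMS operators: one Laplacian to rule them all, {\em JHEP} {\bf 02} (2019),
188.

\bibitem[CG]{CG} J.~S.~Case and A.~R.~Gover, The GJMS operators in geometry,
analysis, and physics, arXiv:2509.16047.

\bibitem[CM]{CM} A.~Connes and H.~Moscovici, The local index formula in
noncommutative geometry, {\em Geom. Funct. Anal.} {\bf 5} (1995), 174--243.

\bibitem[D]{D} D.~E.~D\'iaz, Polyakov formulas for GJMS operators from
AdS/CFT, {\em JHEP} {\bf 07} (2008), 103.

\bibitem[DD]{DD} D.~E.~D\'iaz and H.~Dorn, Partition functions and
double-trace deformations in AdS/CFT, {\em JHEP} {\bf 05} (2007), 046.

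\bibitem[Do]{Dow} J.~S.~Dowker, Determinants and conformal anomalies of GJMS
operators on spheres, {\em J. Phys. A} {\bf 44} (2011), 115402.

\bibitem[FG1]{FG} C.~Fefferman and C.~R.~Graham, {\em The Ambient Metric},
Annals of Math. Studies 178, Princeton University Press, 2012.

\bibitem[FG2]{FG2} C.~Fefferman and C.~R.~Graham, Juhl's formulae for GJMS
operators and $Q$-curvatures, {\em J. Amer. Math. Soc.} {\bf 26} (2013),
1191--1207.

\bibitem[GD]{GD} I.~M.~Gelfand and L.~A.~Dikii, Asymptotic behaviour of the
resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de
Vries equations, {\em Russian Math. Surveys} {\bf 30} (1975), no.~5,
77--113.

\bibitem[Gi]{Gi} P.~B.~Gilkey, {\em Invariance Theory, the Heat Equation,
and the Atiyah-Singer Index Theorem}, 2nd ed., CRC Press, 1995.

\bibitem[GJMS]{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and
G.~A.~J.~Sparling, Conformally invariant powers of the Laplacian. I.
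Existence, {\em J. London Math. Soc.} (2) {\bf 46} (1992), 557--565.

\bibitem[GZ]{GZ} C.~R.~Graham and M.~Zworski, Scattering matrix in conformal
geometry, {\em Invent. Math.} {\bf 152} (2003), 89--118.

\bibitem[Gr]{Gr} P.~Greiner, An asymptotic expansion for the heat equation,
{\em Arch. Rational Mech. Anal.} {\bf 41} (1971), 163--218.

\bibitem[GK]{GK} S.~S.~Gubser and I.~R.~Klebanov, A universal result on
central charges in the presence of double-trace deformations, {\em Nucl.
Phys. B} {\bf 656} (2003), 23--36.

\bibitem[GM]{GM} S.~S.~Gubser and I.~Mitra, Double-trace operators and
one-loop vacuum energy in AdS/CFT, {\em Phys. Rev. D} {\bf 67} (2003),
064018.

\bibitem[Gu]{Gu} C.~Guillarmou, Generalized Krein formula, determinants, and
Selberg zeta function in even dimension, {\em Amer. J. Math.} {\bf 131}
(2009), 1359--1417.

\bibitem[J1]{J} A.~Juhl, On the recursive structure of Branson's
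$Q$-curvature, {\em Math. Res. Lett.} {\bf 21} (2014), 495--507.

\bibitem[J2]{J2} A.~Juhl, Explicit formulas for GJMS-operators and
$Q$-curvatures, {\em Geom. Funct. Anal.} {\bf 23} (2013), 1278--1370.

\bibitem[MN]{MN} P.~Mansfield and D.~Nolland, One-loop conformal anomalies
from AdS/CFT in the Schr\"odinger representation, {\em JHEP} {\bf 07}
(1999), 028.

\bibitem[S]{S} S.~Scott, {\em Traces and Determinants of Pseudodifferential
Operators}, Oxford University Press, 2010.

\bibitem[W]{W} M.~Wodzicki, Noncommutative residue. I. Fundamentals, in:
{\em $K$-theory, Arithmetic and Geometry}, Lecture Notes in Math. 1289,
Springer, 1987, 320--399.

\end{thebibliography}

\end{document}
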